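\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathbf e}

\title[Low Mach number limits of entropy solutions]
{Sharp universality in the low Mach number limit of entropy solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

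\begin{abstract}
Chen, Vasseur, Wang and Yu showed that every finite-energy weak solution of the incompressible Euler equations is a low Mach number limit of weak solutions of the isentropic Euler equations, if no energy condition is imposed on the latter. We determine the limits of \emph{entropy} solutions. On the torus, in every dimension $n\ge2$ and for every $\gamma>1$, a weak solution is a strong limit of entropy solutions with well-prepared data if and only if its total energy is nonincreasing. One family of compressible data serves for all incompressible solutions with a given datum. The velocities converge in every space $L^q$, $q<\infty$, that contains the limit, and uniformly if the limit is continuous. The limit may violate the local energy inequality, because sound waves of vanishing amplitude can carry an energy flux of order one. If the pressures are also required to converge in $L^{q/2}$, the criterion is unchanged for $2<q<3$ and becomes the local energy inequality at $q=3$.
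\end{abstract}

\maketitle

\section{Introduction}

A gas that moves slowly compared with the speed of sound is expected to behave like an incompressible fluid. After time and velocity are rescaled by the Mach number $\delta$, the isentropic Euler equations for the density $\rho$ and the velocity $v$ read
\begin{equation}\label{CE}
\left\{
\begin{aligned}
&\partial_t\rho+\Dv(\rho v)=0,\\
&\partial_t(\rho v)+\Dv(\rho v\otimes v)+\nabla p_\delta(\rho)=0,
\end{aligned}\right.
\qquad p_\delta(\rho):=\frac{\rho^\gamma-1}{\delta^2},
\end{equation}
where $\gamma>1$. The formal limit as $\delta\to0$ and $\rho\to1$ is the incompressible system
\begin{equation}\label{IE}
\partial_tu+\Dv(u\otimes u)+\nabla\pi=0,\qquad \Dv u=0.
\end{equation}
We consider both on $\Omega_T:=(0,T)\times\T^n$, where $\T^n=\R^n/\mathbb Z^n$, $n\ge2$ and $T<\infty$. The entropy condition for \eqref{CE} is the local energy inequality
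\begin{equation}\label{LEI}
\partial_tE_\delta(\rho,v)+\Dv F_\delta(\rho,v)\le0,
\end{equation}
in which
\begin{gather*}
E_\delta:=\tfrac12\rho|v|^2+H_\delta(\rho),\qquad
F_\delta:=\big(E_\delta+p_\delta(\rho)\big)v=\big(\tfrac12|v|^2+h_\delta(\rho)\big)\rho v,\\
H_\delta(\rho):=\frac{\rho^\gamma-1-\gamma(\rho-1)}{(\gamma-1)\delta^2},\qquad h_\delta:=H_\delta'.
\end{gather*}

For smooth solutions the limit was justified by Ebin \cite{Ebin} and Klainerman--Majda \cite{KM}, and later for ill-prepared data \cite{Ukai}, in bounded domains \cite{Scho} and for non-isentropic flows \cite{MS}. Feireisl--Klingenberg--Markfelder \cite{FKM} proved that even dissipative measure-valued solutions with well-prepared data converge, as long as \eqref{IE} has a smooth solution. When the limit is rough, the problem is to describe the set of all possible limits. Gallenm\"uller \cite{Gal} studied it for measure-valued solutions. Recently Chen--Vasseur--Wang--Yu \cite[Theorem 1.1]{CVWY} obtained a universality theorem: for $n=2,3$ and $T'<T$, every weak solution $u\in L^\infty(0,T;L^2)$ of \eqref{IE} is approximated by weak solutions of \eqref{CE}, in the sense that
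\begin{equation}\label{topology}
\rho_\delta\to1\ \text{ in }L^\infty,\qquad \rho_\delta v_\delta\to u\ \text{ in }L^2
\end{equation}
on $\Omega_{T'}$. Their solutions are not required to satisfy any energy inequality. Their initial data depend on the whole solution $u$, and are shown to converge only weakly.

We ask which incompressible flows can be reached by solutions that satisfy \eqref{LEI} and start from well-prepared data.

\subsection*{Admissibility and Convex Integration}
It has been known since the work of De Lellis--Sz\'ekelyhidi \cite{DS1,DS2} that energy inequalities do not restore uniqueness. Under a global energy inequality, the data with infinitely many solutions are dense, both for \eqref{IE} \cite{SW} and for \eqref{CE} \cite{CVY}. Gebhard--Kolumb\'an \cite{GK} treated the local inequality for planar incompressible flows by making the energy flux an unknown of the differential inclusion. They found that the flux is unconstrained in the relaxation when large velocities are allowed. Markfelder \cite{Mar} developed the corresponding scheme for \eqref{CE}; see also the general framework of \cite{BMT}. With it, Boutros--Markfelder \cite{BM} proved that the data with infinitely many global entropy solutions are dense, for $n=2,3$ and $1<\gamma\le1+\frac2n$.

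These compressible results concern a fixed Mach number. In the singular limit the solutions must also stay strongly close to a prescribed flow $u$, and $u$ may create energy in one region while it dissipates energy in another. The approximating solutions then have to move an amount of energy of order one between these regions by means of a perturbation that tends to zero.

\subsection*{Strategy and the New Ingredient}
We keep the three stages of \cite{CVWY}: regularize $u$, lift the result to a compressible subsolution, and apply convex integration. We carry the energy equation through all three. After regularization the Reynolds stress is small, but the energy equation has the right sign only if one adds a flux $G$, which in general is not small.

The new ingredient is to let sound carry $G$. A travelling acoustic wave with velocity amplitude $\delta^{1/2}$ has pressure amplitude $\delta^{-1/2}$. Its energy is of order $\delta$, while its mean energy flux is of order one. As in Lighthill's theory \cite{Li}, the waves are emitted and absorbed by the Reynolds stress, and at high frequency a vanishing stress suffices. Lemma \ref{lem:lift} turns this into an exact subsolution, with $2n$ modulated waves.

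For the last stage we use a variant of the schemes of \cite{GK,Mar}, in which the unknowns are the weights of finitely many prescribed velocity fields. It bounds the perturbation pointwise by the square root of the Reynolds stress. As in \cite{SW,CVY}, the initial data are obtained by restarting a solution at a small positive time. We arrange that the construction up to that time sees only the datum $u^0$.

\subsection*{Main Results}
We write $\langle f\rangle$ for the mean of $f$ over $\T^n$, and $\Delta^{-1}f$ for the mean-zero solution of $\Delta g=f-\langle f\rangle$.

\begin{Definition}\label{def:inc}
Let $u^0\in L^2(\T^n)$ be divergence-free. A divergence-free field $u\in L^\infty(0,T;L^2(\T^n))$ is a \emph{weak solution} of \eqref{IE} with datum $u^0$ if
\[
\int_{\Omega_T}u\cdot\partial_t\phi+u\otimes u:\nabla\phi\,dx\,dt+\int_{\T^n}u^0\cdot\phi(0)\,dx=0
\]
for all divergence-free $\phi\in C_c^\infty([0,T)\times\T^n;\R^n)$. We always set $u(t):=u^0$ for $t\le0$, and
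\[
\pi:=-\Delta^{-1}\Dv\Dv(u\otimes u),\qquad K(t):=\tfrac12\|u(t)\|_{L^2}^2 .
\]
The solution has \emph{nonincreasing energy} if $K$ agrees a.e.\ on $(-\infty,T)$ with a nonincreasing function. A solution $u\in L^3(\Omega_T)$ satisfies the \emph{local energy inequality} (cf.\ \cite{DR}) if, for all $0\le\varphi\in C_c^\infty([0,T)\times\T^n)$,
\begin{equation}\label{DR}
\int_{\Omega_T}\tfrac12|u|^2\partial_t\varphi+\big(\tfrac12|u|^2+\pi\big)u\cdot\nabla\varphi\,dx\,dt+\int_{\T^n}\tfrac12|u^0|^2\varphi(0)\,dx\ge0 .
\end{equation}
\end{Definition}

\begin{Definition}\label{def:comp}
A pair $(\rho,v)\in L^\infty(\Omega_T)$ with $\rho\ge0$ is a \emph{weak solution} of \eqref{CE} with data $(\rho^0,v^0)\in L^\infty(\T^n)$ if \eqref{CE} holds against test functions in $C_c^\infty([0,T)\times\T^n)$, with initial values $\rho^0$ and $\rho^0v^0$. It is an \emph{entropy solution} if moreover, for all $0\le\varphi\in C_c^\infty([0,T)\times\T^n)$,
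\begin{equation}\label{entropy}
\int_{\Omega_T}E_\delta(\rho,v)\partial_t\varphi+F_\delta(\rho,v)\cdot\nabla\varphi\,dx\,dt+\int_{\T^n}E_\delta(\rho^0,v^0)\varphi(0)\,dx\ge0 .
\end{equation}
Data $(\rho^0_\delta,v^0_\delta)$ are \emph{well prepared} for $u^0$ if $\delta^{-1}\|\rho_\delta^0-1\|_{L^\infty}+\|v_\delta^0-u^0\|_{L^2}\to0$ as $\delta\to0$.
\end{Definition}

The main theorem is the following.

\begin{Theorem}\label{thm:main}
Let $n\ge2$, $\gamma>1$, $T>0$, and let $u^0\in L^2(\T^n)$ be divergence-free. There are data $(\rho^0_\delta,v^0_\delta)$, well prepared for $u^0$, with the following property. For every weak solution $u$ of \eqref{IE} with datum $u^0$ and all sufficiently small $\delta$, there are infinitely many weak solutions $(\rho_\delta,v_\delta)$ of \eqref{CE} on $\Omega_T$ with these data such that:
\begin{itemize}
\item[(i)] If $u$ has nonincreasing energy, they are entropy solutions. If $K(t)=K(0)$ a.e., equality holds in \eqref{entropy}. If only $K(t)\le K(0)$ a.e., their total energy is at most its initial value at a.e.\ time.
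\item[(ii)] The density is smooth, $\|\rho_\delta-1\|_{L^\infty}\le\delta^{3/2}|\log\delta|$, and $v_\delta\to u$ in $L^2(\Omega_T)$.
\item[(iii)] In addition, $v_\delta\to u$ in $L^q(\Omega_T)$ if $u\in L^q(\Omega_T)$ with $2<q<\infty$, in $L^\infty(0,T;L^2)$ if $u\in C([0,T];L^2)$, and in $L^\infty(\Omega_T)$ if $u\in C([0,T]\times\T^n)$.
\end{itemize}
\end{Theorem}

Part (ii) contains \cite[Theorem 1.1]{CVWY}. The monotonicity assumption in (i) cannot be dropped, even if one asks only for the convergence \eqref{topology}. This is not immediate, since \eqref{topology} gives no direct control of the potential energy $H_\delta(\rho_\delta)$, which might feed the kinetic energy.

\begin{Theorem}\label{thm:converse}
Let $(\rho_\delta,v_\delta)$ be entropy solutions of \eqref{CE}, with arbitrary data, that satisfy \eqref{topology} on $\Omega_T$ along a sequence $\delta\to0$. Then $t\mapsto\|u(t)\|_{L^2}$ agrees a.e.\ on $(0,T)$ with a nonincreasing function. If the data are well prepared for $u^0$, then $u$ is a weak solution of \eqref{IE} with datum $u^0$ and nonincreasing energy.
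\end{Theorem}

Thus \emph{the limits \eqref{topology} of entropy solutions with well-prepared data are exactly the weak solutions with nonincreasing energy}. One can exclude the sound waves by asking the pressure to converge. The answer then changes at the exponent $3$.

\begin{Theorem}\label{thm:pressure}
Let $2<q\le3$, and let $u\in L^q(\Omega_T)$ be a weak solution of \eqref{IE} with datum $u^0$. The following are equivalent.
\begin{itemize}
\item[(a)] For all small $\delta$ there are entropy solutions of \eqref{CE}, with data well prepared for $u^0$, such that
\[
\rho_\delta\to1\text{ in }L^\infty(\Omega_T),\qquad v_\delta\to u\text{ in }L^q(\Omega_T),\qquad p_\delta(\rho_\delta)\to\pi\text{ in }L^{q/2}(\Omega_T).
\]
\item[(b)] If $q<3$, $u$ has nonincreasing energy. If $q=3$, $u$ satisfies the local energy inequality \eqref{DR}.
\end{itemize}
\end{Theorem}

\begin{Remark}[Examples]
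Demmel--Wiedemann \cite[Theorem 1 and \S1.4]{DW} construct, for every divergence-free $u^0\in L^2(\T^n)$, a weak solution with $K(t)=K(0)$ a.e. So Theorem \ref{thm:main} yields entropy solutions for every $u^0$. The H\"older continuous flows with decreasing energy constructed in \cite{BDSV} are uniform limits of entropy solutions. By Theorem \ref{thm:converse}, no nonzero solution with compact support in time, such as those of \cite{DS1}, is a limit \eqref{topology} of entropy solutions. Remark \ref{rem:example} gives a bounded solution with constant energy that violates \eqref{DR}, so the two conditions in Theorem \ref{thm:pressure}(b) differ.
\end{Remark}

\subsection*{Outline of the Paper}
Section \ref{sec:sub} regularizes $u$ (Lemma \ref{lem:reg}) and adds the sound waves (Lemma \ref{lem:lift}). Section \ref{sec:ci} passes from subsolutions to solutions with the same energy dissipation (Proposition \ref{prop:ci}). The three theorems are proved in Section \ref{sec:proof}.

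\section{Construction of subsolutions with an energy balance}\label{sec:sub}

We denote by $\mathbb S^{n\times n}$ the symmetric matrices, with the operator norm, and by $d_1,\dots,d_{2n}$ the vectors $\pm\e_1,\dots,\pm\e_n$. Note that
\begin{equation}\label{dk}
\sum_kd_k=0,\qquad \sum_kd_k\otimes d_k=2\,\id .
\end{equation}

An \emph{incompressible subsolution} is a smooth tuple $(U,\Pi,R,G,D)$, with $R\in\mathbb S^{n\times n}$ positive definite and $\langle\Pi\rangle=0$, such that
\begin{equation}\label{isub}
\left\{
\begin{aligned}
&\Dv U=0,\qquad \partial_tU+\Dv(U\otimes U+R)+\nabla\Pi=0,\\
&\partial_te+\Dv\big((e+\Pi)U+RU+G\big)=-D,\qquad e:=\tfrac12\big(|U|^2+\tr R\big).
\end{aligned}\right.
\end{equation}

Fix a smooth probability density $\eta$ with compact support in $(1,2)\times B_1\subset\R\times\R^n$. For small $\eps>0$ put $\tau:=\exp(-1/\eps)$ and $I:=[0,T+\tau]$. For a function or distribution $f$ on $(-\infty,T)\times\T^n$ define
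\[
\ov f(t,x):=\int\eta(s,y)f(t-\tau s,x-\eps y)\,ds\,dy,\qquad (t,x)\in I\times\T^n .
\]
This involves only negative times if $t\le\tau$, and only times in $(0,T)$ if $t\ge2\tau$.

\begin{Lemma}\label{lem:reg}
There are $\eps_0=\eps_0(n,T)>0$ and $M=M(n)$ with the following property. Let $\eps\le\eps_0$, and let $u$ be a weak solution of \eqref{IE} with
\begin{equation}\label{class}
\|u\|_{L^\infty(-\infty,T;L^2)}\le1/\eps .
\end{equation}
Then there is an incompressible subsolution on $I\times\T^n$ with $\Pi=\ov\pi$ and $D=-\ov K{}'(t)$ such that
\begin{equation}\label{regest}
|U-\ov u|\le\eps,\qquad \eps\,\id\le R\le\ov{u\otimes u}-\ov u\otimes\ov u+3\eps\,\id,\qquad |U|+|\Pi|+|R|\le\eps^{-M}.
\end{equation}
Its $C^k$ norms are bounded by constants $C(\eps,k)$ independent of $u$, and its restriction to $[0,\tau]\times\T^n$ depends only on $u^0$ and $\eps$.
\end{Lemma}

\begin{proof}
Let $b:=\Dv(u^0\otimes u^0)+\nabla\pi(0)$, a divergence-free distribution on $\T^n$, and let $t_-:=\min(t,0)$. Splitting a test field into a solenoidal field and a gradient, we obtain from Definition \ref{def:inc}
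\[
\partial_t(u-t_-b)+\Dv(u\otimes u)+\nabla\pi=0\qquad\text{in }\mathcal D'((-\infty,T)\times\T^n).
\]
Hence the first line of \eqref{isub} holds for
\[
U:=\ov u-\ov{t_-b},\qquad \Pi:=\ov\pi,\qquad R:=\ov{u\otimes u}-U\otimes U+2\eps\,\id .
\]
Since $\langle e\rangle=\ov K+n\eps$, the second line holds with $D=-\ov K{}'$ and
\[
G:=-\nabla\Delta^{-1}\big[\partial_te+\Dv\big((e+\Pi)U+RU\big)\big].
\]

By \eqref{class} and the embedding $L^1\subset H^{-n}$, the distributions $u(t)$, $u\otimes u(t)$, $\pi(t)$ and $b$ are bounded in $H^{-n-1}(\T^n)$ by $C\eps^{-2}$. This gives the $C^k$ bounds. It also shows that
$|\ov u|+|\ov{u\otimes u}|+|\ov\pi|+\tau^{-1}|\ov{t_-b}|$
is bounded by a fixed negative power of $\eps$. As $\tau$ decays faster than any power of $\eps$, we have
\[
|U-\ov u|+|U\otimes U-\ov u\otimes\ov u|\le\eps
\]
for small $\eps$. Together with Jensen's inequality $\ov{u\otimes u}\ge\ov u\otimes\ov u$, this proves \eqref{regest}. For $t\le\tau$ all the formulas involve only $u^0$.
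\end{proof}

We turn to \eqref{CE}. A \emph{compressible subsolution with dissipation $D$} is a smooth tuple $(\rho,V,\Sigma,\Gamma)$, with $\rho>0$ and $\Sigma\in\mathbb S^{n\times n}$ positive definite, such that
\begin{equation}\label{moments}
m:=\rho V,\quad S:=\rho(V\otimes V+\Sigma),\quad F:=h_\delta(\rho)m+\tfrac12(\tr S)V+\rho\Sigma V+\rho\Gamma
\end{equation}
satisfy
\begin{equation}\label{csub}
\left\{
\begin{aligned}
&\partial_t\rho+\Dv m=0,\qquad \partial_tm+\Dv S+\nabla p_\delta(\rho)=0,\\
&\partial_t\big(\tfrac12\tr S+H_\delta(\rho)\big)+\Dv F=-D .
\end{aligned}\right.
\end{equation}
In Section \ref{sec:ci}, $\Sigma$ and $\Gamma$ will be the averages of $w\otimes w$ and $\frac12|w|^2w$ for a velocity fluctuation $w$. The next lemma offers two liftings. With $\sigma=1$ the flux $G$ is carried by sound, and with $\sigma=0$ it is left to the fluctuation.

\begin{Lemma}[Acoustic lifting]\label{lem:lift}
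Let $(U,\Pi,R,G,D)$ be an incompressible subsolution on $I\times\T^n$ with $R\ge\eps\,\id$, and let $\sigma\in\{0,1\}$. For $\delta\le1/C$ there is a compressible subsolution with the same dissipation $D$ such that
\begin{equation}\label{liftest}
|V-U|+|\Sigma-R|+|\Gamma-(1-\sigma)G|\le C\delta^{1/4},\qquad |\rho-1|\le C\delta^{3/2}.
\end{equation}
If $\sigma=0$, then also $|p_\delta(\rho)-\Pi|\le C\delta^2$. The constant $C$ depends only on $n,\gamma,\eps$ and a bound for finitely many derivatives of $(U,\Pi,R,G)$. The restriction of the new subsolution to a time interval depends only on $\delta$, $\sigma$ and the restriction of the given one.
\end{Lemma}

\begin{proof}
Let $c:=\sqrt\gamma/\delta$ be the speed of sound. We write $f=\cO(c^s)$ if $|f|+c^{-1}|\nabla f|\le Cc^s$ on $I\times\T^n$, where $\nabla$ is the spatial gradient. The exponents add under multiplication.

\textbf{Step 1. The waves.} Put $\lambda:=2\pi\lceil c\rceil$ and, for $k=1,\dots,2n$,
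\[
\phi_k:=k\lambda(d_k\cdot x-ct),\qquad a_k:=\sigma\Big(\sqrt{1+|G|^2}+G\cdot d_k\Big)^{1/2}.
\]
The amplitudes are smooth and independent of $\delta$, and \eqref{dk} gives
\begin{equation}\label{meanflux}
\tfrac12\sum_ka_k^2d_k=\sigma G .
\end{equation}
Define
\[
\Psi:=c^{-2}\Delta^{-1}\Pi-c^{-3/2}\sum_k\frac{a_k\cos\phi_k}{(k\lambda)^2},\qquad \rho:=1+\Delta\Psi,\qquad m:=U-\partial_t\nabla\Psi .
\]
Then $\partial_t\rho+\Dv m=0$. Let $\Phi:=\sum_ka_k\cos\phi_k$ and $W:=\sum_ka_kd_k\cos\phi_k$. Separating the terms in which both derivatives fall on the cosine, we find
\begin{equation}\label{expand}
\begin{gathered}
c^2(\rho-1)=\Pi+c^{1/2}\Phi+\cO(c^{-1/2}),\qquad \partial_t^2\Psi=c^{1/2}\Phi+\cO(c^{-3/2}),\\
m=U+c^{-1/2}W+\cO(c^{-3/2}).
\end{gathered}
\end{equation}
In particular $r:=\rho-1=\cO(c^{-3/2})$. Each of $p_\delta(\rho)-c^2r$, $h_\delta(\rho)-c^2r$ and $H_\delta(\rho)$ equals $c^2r^2$ times a smooth function of $r$ that does not depend on $\delta$. All three are therefore $\cO(c^{-1})$. It follows that
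\begin{gather}
g:=\Pi+\partial_t^2\Psi-p_\delta(\rho)=\cO(c^{-1/2}),\label{g}\\
h_\delta(\rho)m=\Pi U+c^{1/2}\Phi U+\Phi W+\cO(c^{-1/2}).\label{hm}
\end{gather}
If $\sigma=0$, then $r=c^{-2}\Pi$, and so $|p_\delta(\rho)-\Pi|\le Cc^{-2}$.

\textbf{Step 2. The oscillating part of the flux.} By \eqref{meanflux} and the product formula for cosines,
\[
c^{1/2}\Phi U+\Phi W-\sigma G=\sum_jb_j\cos\psi_j .
\]
The sum is finite and $\|b_j\|_{C^2}\le Cc^{1/2}$. Each phase $\psi_j$ is of the form $\phi_k$, or $\phi_k+\phi_l$, or $\phi_k-\phi_l$ with $k\ne l$. Since the time frequencies $k\lambda c$ are distinct, $\partial_t\psi_j$ is a constant with $|\partial_t\psi_j|\ge\lambda c$, while $|\nabla\psi_j|\le4n\lambda$. Thus the vector field $Y:=\sum_jb_j\sin\psi_j/\partial_t\psi_j$ satisfies
\begin{equation}\label{Y}
\partial_tY=c^{1/2}\Phi U+\Phi W-\sigma G+\cO(c^{-3/2}),\qquad \Dv Y=\cO(c^{-1/2}).
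\end{equation}
Set $F:=(e+\Pi)U+RU+G+\partial_tY$. By \eqref{isub}, \eqref{hm} and \eqref{Y},
\begin{gather}
\partial_t(e-\Dv Y)+\Dv F=-D,\label{Ebal}\\
F-h_\delta(\rho)m=eU+RU+(1-\sigma)G+\cO(c^{-1/2}).\label{Fhm}
\end{gather}

\textbf{Step 3. The stress.} The momentum equation prescribes $\Dv S$, and \eqref{Ebal} prescribes $\tr S$. To meet both conditions we use the operator
\[
\mathcal Tf:=\frac{\langle f\rangle}{n}\,\id+\frac1{n-1}\Big((f-\langle f\rangle)\,\id-\nabla^2\Delta^{-1}f\Big),
\]
which satisfies $\Dv\mathcal Tf=0$ and $\tr\mathcal Tf=f$. Let
\[
f:=-2\Dv Y-2H_\delta(\rho)-ng,\qquad S:=U\otimes U+R+g\,\id+\mathcal Tf .
\]
Then $\Dv S+\nabla p_\delta(\rho)=\Dv(U\otimes U+R)+\nabla\Pi+\nabla\partial_t^2\Psi=-\partial_tm$, and $\frac12\tr S+H_\delta(\rho)=e-\Dv Y$. With \eqref{Ebal}, this proves \eqref{csub}.

By \eqref{g} and \eqref{Y}, $f=\cO(c^{-1/2})$. Schauder's estimate and interpolation give
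\[
\|\mathcal Tf(t)\|_{L^\infty}\le C\|f(t)\|_{C^{1/4}(\T^n)}\le Cc^{-1/4},
\]
so $|S-U\otimes U-R|\le Cc^{-1/4}$. Now define $V$, $\Sigma$ and $\Gamma$, in this order, by \eqref{moments}. The last estimate, \eqref{expand} and \eqref{Fhm} yield \eqref{liftest}. In particular $\rho>0$ and $\Sigma>0$ for small $\delta$. No step involves an integration in time, which proves the last assertion.
\end{proof}

\section{Convex integration}\label{sec:ci}

In this section $\delta$ is fixed, $P=(t_1,t_2)\times\T^n$, and $(\rho,V,\Sigma,\Gamma)$ is a compressible subsolution on the closure $\ov P$ of $P$. For $y=(t,x)\in\ov P$ and $v\in\R^n$ put
\[
z(y,v):=\big(1,\ \rho v,\ \rho v\otimes v,\ (\tfrac12|v|^2+h_\delta(\rho))\rho v\big)\in Z:=\R\times\R^n\times\mathbb S^{n\times n}\times\R^n,
\]
where $\rho=\rho(y)$. A \emph{perturbation} is a bounded field $(0,\tilde m,\tilde S,\tilde F)$ on $P$ whose extension by zero solves
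\begin{equation}\label{linear}
\Dv\tilde m=0,\qquad \partial_t\tilde m+\Dv\tilde S=0,\qquad \tfrac12\partial_t\tr\tilde S+\Dv\tilde F=0
\end{equation}
in $\mathcal D'(\R\times\T^n)$. If $z(\cdot,v)-(1,m,S,F)$ is a perturbation, then by \eqref{csub} the pair $(\rho,v)$ solves \eqref{CE} in $P$, together with
\begin{equation}\label{balance}
\partial_tE_\delta(\rho,v)+\Dv F_\delta(\rho,v)=-D .
\end{equation}

Any two velocities can be joined by a flat vortex sheet, which conserves energy. We first localize the corresponding plane waves. Related potentials appear in \cite{DS2,GK,Mar} and in \cite[Lemma 4]{DW}.

\begin{Lemma}\label{lem:wave}
Let $y_0\in P$ and $v,v'\in\R^n$, and let $\chi\in C_c^\infty(P)$ be supported in a box with sides less than $1$. There are a nonconstant linear function $\ell$ on the box and smooth perturbations $\tilde z^k$, supported in $\operatorname{supp}\chi$, such that uniformly
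\[
\tilde z^k=\chi\cos(k\ell)\big(z(y_0,v)-z(y_0,v')\big)+O(1/k)\qquad\text{as }k\to\infty.
\]
\end{Lemma}

\begin{proof}
Let $a:=v-v'$, $b:=\frac12(v+v')$ and $\beta:=\frac14(|v|^2+|v'|^2)+h_\delta(\rho(y_0))$. Then
\[
z(y_0,v)-z(y_0,v')=\rho(y_0)\big(0,\ a,\ a\otimes b+b\otimes a,\ (a\cdot b)b+\beta a\big).
\]
Choose a unit vector $\xi\perp a$. Put $\ell:=\xi\cdot(x-tb)$ and $\partial_b:=\partial_t+b\cdot\nabla$, so that $\partial_b\ell=0$, and
\[
\psi:=-\rho(y_0)k^{-3}\chi\sin(k\ell),\qquad \Xi:=a\,(\xi\cdot\nabla\psi)-\xi\,(a\cdot\nabla\psi).
\]
The field $\Xi$ is divergence-free. Define
\begin{gather*}
\tilde m:=\Delta\Xi,\qquad \tilde S:=\tilde m\otimes b+b\otimes\tilde m-\partial_b(\nabla\Xi+\nabla\Xi^T),\\
\tilde F:=(\tilde m\cdot b)b+\beta\tilde m-\partial_b\nabla(\Xi\cdot b).
\end{gather*}
Then $\Dv\tilde m=0$ and $\Dv\tilde S=b\cdot\nabla\tilde m-\partial_b\tilde m=-\partial_t\tilde m$. Likewise $\frac12\tr\tilde S=\tilde m\cdot b$ and $\Dv\tilde F=-\partial_t(\tilde m\cdot b)$. So \eqref{linear} holds. Finally, $\tilde m=\rho(y_0)\chi\cos(k\ell)a+O(1/k)$, and $\partial_b\nabla\Xi=O(1/k)$ because $\partial_b\ell=0$.
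\end{proof}

\begin{Definition}\label{def:dec}
A \emph{decomposition} of the subsolution consists of continuous maps $w_i:\ov P\to\R^n$ and $\theta^0_i:\ov P\to(0,\infty)$, $i=1,\dots,N$, such that at each point of $\ov P$
\begin{equation}\label{dec}
\sum_i\theta_i^0\big(1,\ w_i,\ w_i\otimes w_i,\ \tfrac12|w_i|^2w_i\big)=(1,0,\Sigma,\Gamma),
\end{equation}
and no nonzero polynomial of degree at most $3$ vanishes at all the $w_i$.
\end{Definition}

Fix a decomposition, and define $A(y):\R^N\to Z$ by
\[
A(y)\theta:=\sum_i\theta_i\,z\big(y,V(y)+w_i(y)\big).
\]
By \eqref{dec} and \eqref{moments}, $A\theta^0=(1,m,S,F)$. The coordinates of $z(y,\cdot)$ are linearly independent polynomials of degree at most $3$, so no nonzero linear functional on $Z$ annihilates the range of $A(y)$. Hence $A$ is onto, and it has the continuous right inverse $B:=A^*(AA^*)^{-1}$. Let
\[
X_0:=\big\{\theta\in C(\ov P;(0,\infty)^N):\ A(\theta-\theta^0)\text{ is a perturbation of class }C_c^\infty(P)\big\}.
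\]
This set contains $\theta^0$, and its elements satisfy $\sum_i\theta_i=1$. Its weak-$*$ closure $X$ in $L^\infty(P)$ is therefore compact and metrizable. Every $\theta\in X$ is a.e.\ a probability vector, and $A(\theta-\theta^0)$ is a perturbation.

\begin{Lemma}[Coercivity]\label{lem:coercive}
For $\theta\in X_0$ and $i\ne j$ there are $\theta^k\in X_0$, converging weakly-$*$ to $\theta$, such that
\[
\liminf_{k\to\infty}\|\theta^k-\theta\|_{L^2(P)}^2\ge\frac1{16}\int_P(\theta_i\theta_j)^2\,dy .
\]
\end{Lemma}

\begin{proof}
Let $\mu\in(0,1)$ be the minimum over $\ov P$ of all components of $\theta$, and let $\zeta(y):=A(y)(\e_i-\e_j)$. Partition $P$ into finitely many boxes $P_\alpha$, with centres $y_\alpha$ and sides less than $1$, so small that
\[
\omega_\alpha(y):=B(y)\big(\zeta(y_\alpha)-\zeta(y)\big)\quad\text{satisfies}\quad|\omega_\alpha|\le\mu/4\ \text{ on }P_\alpha .
\]
Choose $\chi_\alpha\in C_c^\infty(P_\alpha)$ with $0\le\chi_\alpha\le\frac12\theta_i\theta_j$ and $\int\chi_\alpha^2\ge\frac18\int_{P_\alpha}(\theta_i\theta_j)^2$. Lemma \ref{lem:wave} gives smooth perturbations $\tilde z_\alpha^k=\chi_\alpha\cos(k\ell_\alpha)\zeta(y_\alpha)+O(1/k)$. Set
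\[
\theta^k:=\theta+\sum_\alpha\Big\{\chi_\alpha\cos(k\ell_\alpha)(\e_i-\e_j)+B\big[\tilde z^k_\alpha-\chi_\alpha\cos(k\ell_\alpha)\zeta\big]\Big\}.
\]
Then $A(\theta^k-\theta)=\sum_\alpha\tilde z_\alpha^k$, and on $P_\alpha$
\[
\theta^k-\theta=\chi_\alpha\cos(k\ell_\alpha)(\e_i-\e_j+\omega_\alpha)+O(1/k).
\]
Every component of $\theta^k$ is at least $\mu/2-\mu/4-O(1/k)$, so $\theta^k\in X_0$ for large $k$. Since $|\e_i-\e_j+\omega_\alpha|\ge1$, the remaining claims follow from $\cos(k\ell_\alpha)\rightharpoonup0$ and $\cos^2(k\ell_\alpha)\rightharpoonup\frac12$.
\end{proof}

The Baire category argument of \cite{DS1} now applies to the weights.

\begin{Proposition}\label{prop:ci}
Given a decomposition, there is a sequence of pairwise distinct fields $v^k\in L^\infty(P;\R^n)$ such that $z(\cdot,v^k)-(1,m,S,F)$ is a perturbation, $v^k-V\in\{w_1,\dots,w_N\}$ a.e., and
\begin{equation}\label{qmoment}
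\lim_{k\to\infty}\int_P|v^k-V|^q\,dy=\int_P\sum_i\theta_i^0|w_i|^q\,dy\qquad\text{for all }1\le q<\infty .
\end{equation}
\end{Proposition}

\begin{proof}
The identity map $X\to L^2(P)$ is a pointwise limit of finite-rank projections, which are continuous on $X$. By Baire's theorem its points of continuity are dense in $X$.

Let $\theta$ be such a point, let $i\neq j$, and take $\theta^{(l)}\in X_0$ converging to $\theta$ in $X$. By Lemma \ref{lem:coercive} there are $\hat\theta^{(l)}\in X_0$, also converging to $\theta$ in $X$, with
\[
\|\hat\theta^{(l)}-\theta^{(l)}\|_{L^2}^2\ge\frac1{16}\int_P\big(\theta^{(l)}_i\theta^{(l)}_j\big)^2dy-\frac1l .
\]
Both sequences converge to $\theta$ in $L^2$, so $\theta_i\theta_j=0$ a.e. Thus $\theta\in\{\e_1,\dots,\e_N\}$ a.e. The field $v:=V+\sum_i\theta_iw_i$ then satisfies $z(\cdot,v)=A\theta$ and $|v-V|^q=\sum_i\theta_i|w_i|^q$.

Apply this to a sequence of points of continuity converging to $\theta^0$. The resulting fields $v^k$ satisfy \eqref{qmoment}. Moreover $v^k\rightharpoonup V$, while $\|v^k-V\|_{L^2}^2\to\int_P\tr\Sigma>0$. Hence no field occurs infinitely often, and a subsequence is pairwise distinct.
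\end{proof}

It remains to find decompositions. Part (b) below quantifies the observation of \cite{GK} that large velocities can produce any energy flux.

\begin{Lemma}\label{lem:dec}
There is $\kappa=\kappa(n)>0$ such that the following hold.
\begin{itemize}
\item[(a)] If $|\Gamma|\le\kappa\,\lambda_{\min}(\Sigma)^{3/2}$ on $\ov P$, there is a decomposition with $|w_i|^2\le2n\tr\Sigma$ for all $i$.
\item[(b)] For arbitrary $\Gamma$ and every sufficiently large $L$, there is a decomposition with
\[
\sum_i\theta_i^0|w_i|^q\le(2n\tr\Sigma)^{q/2}+2nL^{q-3}\big(|\Gamma|+L^{-1}\big)\qquad\text{for all }q\ge1 .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\mathcal G:=\{\pm1/\sqrt5,\pm3/\sqrt5\}$ and $w_a:=\Sigma^{1/2}a$ for $a\in\mathcal G^n$. Then $|w_a|^2\le2n\tr\Sigma$. A polynomial of degree at most $3$ that vanishes on $\mathcal G^n$ is zero, so the $w_a$ satisfy the last condition of Definition \ref{def:dec}. The set $\mathcal G$ is symmetric and has mean square $1$. Hence the equal weights $4^{-n}$ give $(1,0,\Sigma,0)$ on the left of \eqref{dec}.

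(a) Let $g:\mathcal G\to\R$ be the function whose averages against $1,s,s^2,s^3$ are $0,0,0,1$. Put
\[
\theta^0_a:=4^{-n}\Big(1+\sum_{k=1}^n\beta_kg(a_k)\Big),\qquad \beta_k:=\frac{2(\Sigma^{-1/2}\Gamma)_k}{\Sigma_{kk}} .
\]
The average over $\mathcal G^n$ of $g(a_k)$ times a monomial of degree at most $3$ is $1$ if the monomial is $a_k^3$, and $0$ otherwise. So the moments of order at most $2$ are unchanged. The coefficient of $a_k^3$ in $|w_a|^2w_a$ is $\Sigma_{kk}\Sigma^{1/2}\e_k$, and therefore
\[
\tfrac12\sum_a\theta_a^0|w_a|^2w_a=\tfrac12\sum_k\beta_k\Sigma_{kk}\Sigma^{1/2}\e_k=\Gamma .
\]
Since $|\beta_k|\le2\kappa$, the weights are positive if $2n\kappa\max|g|<1$.

(b) Add the $2n$ velocities $Ld_k$, with the positive weights $L^{-3}(|\Gamma|+\Gamma\cdot d_k+L^{-1})$. By \eqref{dk}, they contribute $(O(L^{-3}),O(L^{-2}),O(L^{-1}),\Gamma)$ to the left of \eqref{dec}. The linear map that sends weights on the $w_a$ to their moments is onto, and has a continuous right inverse independent of $L$. We can thus restore \eqref{dec} by a continuous change of size $O(L^{-1})$ in the weights $4^{-n}$. For large $L$ these weights remain positive, and their sum is less than $1$. The estimate follows.
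\end{proof}

\begin{Remark}\label{rem:example}
Take $\rho=1$, $V=0$, $\Sigma=\id$ and a smooth $\Gamma=\Gamma(x)$ with $\Dv\Gamma\not\equiv0$. This is a subsolution with $D=-\Dv\Gamma$. Proposition \ref{prop:ci} and Lemma \ref{lem:dec}(b) give a bounded solution $u$ of \eqref{IE} with $\pi=0$ and
\[
\partial_t\tfrac12|u|^2+\Dv\big(\tfrac12|u|^2u\big)=\Dv\Gamma .
\]
Restarted at a Lebesgue point of $t\mapsto u(t)\in L^2$, it has constant energy and violates \eqref{DR}. By Theorem \ref{thm:main}, it is nevertheless a limit of entropy solutions in every $L^q$ with $q<\infty$.
\end{Remark}

\section{The proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1. Parameters.} Let $\eps=1/j$ with $j$ large, so that in particular $2\tau<T$. For a weak solution $u$ satisfying \eqref{class}, apply Lemma \ref{lem:reg} and then Lemma \ref{lem:lift} with $\sigma=1$. There is $\delta_j>0$, independent of $u$, such that for $\delta\le\delta_j$ the resulting subsolution satisfies
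\begin{equation}\label{choice}
|V-U|+|\Sigma-R|\le\eps/2,\qquad |\Gamma|\le\kappa(\eps/2)^{3/2},\qquad |\rho-1|\le\delta^{3/2}|\log\delta| .
\end{equation}
Then $\Sigma\ge\frac\eps2\id$, so Lemma \ref{lem:dec}(a) applies. We take $\delta_j$ strictly decreasing to $0$, and set $\eps:=1/j$ for $\delta_{j+1}<\delta\le\delta_j$. Thus $\eps\to0$ as $\delta\to0$, and any given $u$ satisfies \eqref{class} for small $\delta$. At least one weak solution with datum $u^0$ exists, by \cite[Theorem 1]{DW}.

\textbf{Step 2. The data.} On $P_0:=(0,\tau)\times\T^n$ the subsolution depends only on $u^0$ and $\delta$. Use Lemma \ref{lem:dec}(a) and Proposition \ref{prop:ci} to choose one field $v$ on $P_0$, the same for all $u$. It satisfies
\begin{equation}\label{pointwise}
|v-V|^2\le2n\tr\Sigma
\end{equation}
a.e. Fix a Lebesgue point $t_0\in(0,\tau)$ of $t\mapsto v(t)\in L^2(\T^n)$ at which \eqref{pointwise} holds for a.e.\ $x$. Define $(\rho_\delta^0,v_\delta^0):=(\rho,v)(t_0)$.

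\textbf{Step 3. The solutions.} Given $u$, apply the same two results on $P_1:=(\tau,t_0+T)\times\T^n$. This gives infinitely many extensions of $v$ to $P_1$, all satisfying \eqref{pointwise}. The perturbations on $P_0$ and $P_1$ solve \eqref{linear} on all of $\R\times\T^n$, and so does their sum. Hence \eqref{CE} and \eqref{balance} hold in $\mathcal D'((0,t_0+T)\times\T^n)$. Put
\[
(\rho_\delta,v_\delta)(t):=(\rho,v)(t_0+t),\qquad 0\le t<T .
\]
Since $v$ is bounded and $\rho$ is smooth, $t_0$ is also a Lebesgue point of $\rho v$ and of $E_\delta(\rho,v)$. Multiply the test functions by a cutoff that rises linearly from $0$ to $1$ on $[t_0,t_0+s]$, and let $s\to0$. This shows that $(\rho_\delta,v_\delta)$ is a weak solution with data $(\rho^0_\delta,v^0_\delta)$, and that the left side of \eqref{entropy} equals
\[
-\int_{\Omega_T}\ov K{}'(t_0+t)\,\varphi\,dx\,dt .
\]
Now $\ov K{}'\le0$ if $K$ is nonincreasing, and $\ov K{}'=0$ if $K$ is constant. Taking $\varphi=\varphi(t)$ and using $\ov K(t_0)=K(0)$, we also obtain
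\[
\int_{\T^n}E_\delta(\rho_\delta,v_\delta)(t)\,dx-\int_{\T^n}E_\delta(\rho_\delta^0,v_\delta^0)\,dx=\ov K(t_0+t)-K(0)\qquad\text{for a.e. }t .
\]
This proves (i). The bound on the density is part of \eqref{choice}.

\textbf{Step 4. Convergence.} By \eqref{pointwise}, \eqref{choice} and \eqref{regest},
\[
|v-\ov u|^2\le C\big(\eps+\ov{|u|^2}-|\ov u|^2\big),\qquad C=C(n).
\]
For every $a\in\R^n$ we have $\ov{|u-a|^2}=\ov{|u|^2}-|\ov u|^2+|\ov u-a|^2$, and hence $|v-a|^2\le C(\eps+\ov{|u-a|^2})$. At the point $(t_0+t,x)$ choose $a=u(t,x)$. This gives
\begin{equation}\label{key}
|v_\delta(t,x)-u(t,x)|^2\le C\eps+C\int\eta(s,y)\,\big|u(t+t_0-\tau s,x-\eps y)-u(t,x)\big|^2ds\,dy
\end{equation}
for a.e.\ $(t,x)\in\Omega_T$, and also for $t=0$ and a.e.\ $x$. The time shift $t_0-\tau s$ lies in $(-2\tau,0)$.

At $t=0$ the right side of \eqref{key} involves only $u^0$, and we get $v_\delta^0\to u^0$ in $L^2$. Together with \eqref{choice}, this shows that the data are well prepared.

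Let $u\in L^q(\Omega_T)$ with $2\le q<\infty$. On $(2\tau,T)\times\T^n$, estimate \eqref{key}, Jensen's inequality and the continuity of translations give $\|v_\delta-u\|_{L^q}\to0$. On $(0,2\tau)\times\T^n$ we have $|v_\delta|\le C\eps^{-M}$, and $\tau\eps^{-Mq}\to0$. So the $L^q$ norms of both $v_\delta$ and $u$ on this strip tend to zero. This proves (ii) and the first claim of (iii).

If $u\in C([0,T];L^2)$, then $u(0)=u^0$. The extended map $t\mapsto u(t)\in L^2$ is then uniformly continuous and has compact range, so \eqref{key} gives convergence in $L^\infty(0,T;L^2)$. If $u\in C([0,T]\times\T^n)$, the extension is uniformly continuous, and \eqref{key} gives convergence in $L^\infty(\Omega_T)$.
\end{proof}

For the converse we must show that no energy is stored in the variations of the density.

\begin{Lemma}\label{lem:potential}
If weak solutions of \eqref{CE} satisfy \eqref{topology} on $\Omega_T$, then
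\[
\delta^{-1}(\rho_\delta-\langle\rho_\delta\rangle)\to0\qquad\text{in }L^2_{\rm loc}\big((0,T);L^2(\T^n)\big).
\]
\end{Lemma}

\begin{proof}
We drop the index $\delta$ on $\rho$ and $v$. The mean $\langle\rho\rangle$ is constant in time and tends to $1$, and the continuity equation gives $\Dv u=0$. Put
\[
r:=\rho-\langle\rho\rangle,\qquad \nu:=\|r\|_{L^\infty},\qquad c^2:=p_\delta'(\langle\rho\rangle),\qquad w:=\rho v-u,\qquad S:=\rho v\otimes v .
\]
Then $\nu\to0$, $c\delta\to\sqrt\gamma$, $w\to0$ in $L^2(\Omega_T)$, and $S$ is bounded in $L^1(\Omega_T)$. Write $p_\delta(\rho)=p_\delta(\langle\rho\rangle)+c^2(r+\tilde r)$, so that $|\tilde r|\le C\nu|r|$. Equations \eqref{CE} give
\[
\partial_tr=-\Dv w,\qquad c^2\Delta(r+\tilde r)=-\partial_t\Dv w-\Dv\Dv S .
\]
For $\chi\in C_c^\infty(0,T)$ it follows that, on $\R\times\T^n$,
\[
(\partial_t^2+c^2\Delta)(\chi r)=-2\partial_t\Dv(\chi w)-c^2\Delta(\chi\tilde r)+\chi''r-\Dv\Dv(\chi S).
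\]
The operator on the left is elliptic, with symbol $-(\omega^2+c^2|\xi|^2)$. Every term has zero spatial mean, so only frequencies $|\xi|\ge2\pi$ occur. Inverting the operator, we write $f:=c\chi r=f_1+f_2$, where $f_2$ comes from the last term. By Plancherel's theorem,
\begin{equation}\label{f1}
\|f_1\|_{L^2}\le\|\chi w\|_{L^2}+C\nu\|f\|_{L^2}+c^{-1}\|\chi''r\|_{L^2}.
\end{equation}

In the variable $s=ct$ we have $f_2=-c^{-1}\sum_{i,j}\partial_{x_i}\partial_{x_j}\Delta_{s,x}^{-1}(\chi S_{ij})$. The operators $\partial_{x_i}\partial_{x_j}\Delta_{s,x}^{-1}$ are bounded on $L^2(\R\times\T^n)$. Their kernels differ from the Euclidean ones by smooth functions near the origin, are smooth elsewhere, and decay exponentially in $s$. By the Calder\'on--Zygmund theorem \cite[Chapter II]{Stein} they are of weak type $(1,1)$. This inequality is unchanged by a dilation of time, so
\[
|\{|f_2|>\alpha\}|\le\frac{C\|\chi S\|_{L^1}}{c\,\alpha}\qquad\text{for all }\alpha>0,
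\]
with $C$ independent of $c$. We may assume $|\chi|\le1$. Then $|f|\le c\nu$, and
\[
\|f\|_{L^2}^2\le2\int_0^{c\nu}\alpha\Big(|\{|f_1|>\tfrac\alpha2\}|+|\{|f_2|>\tfrac\alpha2\}|\Big)d\alpha\le4\|f_1\|_{L^2}^2+C\nu\|S\|_{L^1}.
\]
Insert \eqref{f1} and absorb the term $C\nu^2\|f\|_{L^2}^2$. We obtain $\|f\|_{L^2}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By \eqref{entropy}, the function
\[
\mathcal E_\delta(t):=\int_{\T^n}\tfrac12\rho_\delta|v_\delta|^2dx+\int_{\T^n}\big(H_\delta(\rho_\delta)-H_\delta(\langle\rho_\delta\rangle)\big)dx
\]
satisfies $\mathcal E_\delta'\le0$ in $\mathcal D'(0,T)$. By Taylor's formula the second integral lies between $0$ and $C\delta^{-2}\|\rho_\delta(t)-\langle\rho_\delta\rangle\|_{L^2}^2$. Lemma \ref{lem:potential} and \eqref{topology} thus give $\mathcal E_\delta\to K=\frac12\|u\|_{L^2(\T^n)}^2$ in $L^1_{\rm loc}(0,T)$. Hence $K'\le0$ in $\mathcal D'(0,T)$.

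Suppose that the data are well prepared. Then the initial energies converge to $\frac12\|u^0\|_{L^2}^2$, and \eqref{entropy} yields $K(t)\le\frac12\|u^0\|_{L^2}^2$ a.e. Finally, \eqref{topology} allows us to pass to the limit in the momentum equation tested with divergence-free fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pressure}]
Assume (a). For $q<3$, (b) follows from Theorem \ref{thm:converse}. For $q=3$, note that
\[
0\le H_\delta(\rho_\delta)\le C|\rho_\delta-1|\,|p_\delta(\rho_\delta)|\to0\qquad\text{in }L^{3/2}(\Omega_T).
\]
Hence $E_\delta\to\frac12|u|^2$ in $L^{3/2}$ and $F_\delta\to(\frac12|u|^2+\pi)u$ in $L^1$. The initial energy densities converge to $\frac12|u^0|^2$ in $L^1$. So \eqref{entropy} passes to the limit and gives \eqref{DR}.

Assume (b). Let $u_+$ and $\pi_+$ equal $u$ and $\pi$ on $\Omega_T$, and zero elsewhere. The subsolution of Lemma \ref{lem:reg} satisfies, with norms taken on $I\times\T^n$,
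\begin{equation}\label{Lq}
\|U-u_+\|_{L^q}+\|R\|_{L^{q/2}}+\|\Pi-\pi_+\|_{L^{q/2}}\to0\qquad\text{as }\eps\to0 .
\end{equation}
For $t\ge2\tau$ this follows from \eqref{regest} and the convergence of mollifications. For $t\le2\tau$ it follows from the bound $\eps^{-M}$, as in Step 4 above.

If $q<3$ we keep this subsolution, for which $D\ge0$. If $q=3$, let $J:=(\frac12|u_+|^2+\pi_+)u_+\in L^1$. Inequality \eqref{DR} says that $\mu:=-\partial_t\frac12|u|^2-\Dv J$ is a nonnegative distribution on $(-\infty,T)\times\T^n$. Since $e=\frac12\ov{|u|^2}+n\eps$, system \eqref{isub} remains true if we replace $G$ and $D$ by
\[
G:=\ov J-(e+\Pi)U-RU,\qquad D:=\ov\mu\ge0 .
\]
By \eqref{Lq}, this $G$ tends to $0$ in $L^1$.

Apply Lemma \ref{lem:lift} with $\sigma=0$. As in Step 1, let $\eps=\eps(\delta)$ tend to zero so slowly that
\begin{equation}\label{choice2}
|V-U|+|\Sigma-R|+|\Gamma-G|+|p_\delta(\rho)-\Pi|+\delta^{-1}|\rho-1|\le\eps/2 .
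\end{equation}
We repeat Steps 2 and 3, now with Lemma \ref{lem:dec}(b). Taking first $L$ and then $k$ large in \eqref{qmoment}, we obtain on $P=P_0$ and on $P=P_1$ fields $v$ with
\begin{equation}\label{Lqpert}
\int_P|v-V|^q\le\int_P(2n\tr\Sigma)^{q/2}+2n\,\mathbf 1_{\{q=3\}}\int_P|\Gamma|+\eps .
\end{equation}
On $P_0$ we also require $\int_{P_0}|v-V|^2\le2\int_{P_0}\tr\Sigma$, which \eqref{qmoment} with exponent $2$ allows. Before treating $P_1$, we choose the Lebesgue point $t_0\in(0,\tau)$ so that
\[
\|(v-V)(t_0)\|_{L^2}^2\le\frac2\tau\int_{P_0}\tr\Sigma\le2\big(\|u^0\|_{L^2}^2-\|\ov u(0)\|_{L^2}^2\big)+C\eps .
\]
Here we used \eqref{regest}, \eqref{choice2} and the fact that $\ov u(t)=\ov u(0)$ is a spatial mollification of $u^0$ for $t\le\tau$. The right side tends to zero and $V(t_0)\to u^0$ in $L^2$, so the data $(\rho,v)(t_0)$ are well prepared.

Since $D\ge0$, the pair $(\rho,v)(t_0+\cdot)$ is an entropy solution. The right side of \eqref{Lqpert} tends to zero. The convergences in (a) now follow from \eqref{Lq}, \eqref{choice2} and the continuity of translations.
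\end{proof}

\end{document}
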